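\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bcyc}{B^{\mathrm{cyc}}}
\newcommand{\Brep}{B^{\mathrm{rep}}}

\title[Log TC and the infinite root stack]{Logarithmic TC and the Infinite Root Stack\\ via an Explicit Homotopy}
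\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Binda--Lundemo--Merici--Park that identifies Rognes' log topological cyclic homology with that of the infinite root stack. The main step is an explicit $S^1$-equivariant contracting homotopy on spherical monoid rings. The proof uses neither the log cotangent complex, nor a Hochschild--Kostant--Rosenberg filtration, nor the flat descent theorem for $\TC$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Among the ways of extending topological cyclic homology to a pre-log ring $(A,M)$ are the following two:
\begin{enumerate}
\item following Rognes \cite{Rog09}, one base-changes $\THH(A)$ from the cyclic to the replete bar construction of $M$; and
\item following Bhatt--Clausen--Mathew (see \cite[Section 1]{BLMP26}), one evaluates ordinary $\TC$, by descent, on the $p$-typical form $\sqrt[\infty]{\Spf(A,M)}$ of the infinite root stack of Talpo--Vistoli \cite{TV18}.
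\end{enumerate}
The main theorem of Binda--Lundemo--Merici--Park \cite[Theorem 1.1]{BLMP26} says that these agree, and the purpose of this paper is to give a simpler proof of it. Write $M_\perf$ for the colimit of $M\xrightarrow{p}M\xrightarrow{p}\cdots$, and $\Z_p\langle-\rangle$ for $p$-completed monoid rings.

\begin{theorem}[Section \ref{sec:root}]\label{thm:main}
Let $(A,M)$ be a discrete pre-log ring. Assume that
\begin{enumerate}
\item[(a)] the monoid $M$ is fine and saturated, and has no $p$-torsion; and
\item[(b)] the derived base-change $A\widehat\otimes_{\Z_p\langle M\rangle}\Z_p\langle M_\perf\rangle$ is a quasisyntomic ring.
\end{enumerate}
Then there is a natural equivalence of $\mathbb{E}_\infty$-rings
\[
\TC((A,M);\Z_p)\simeq\TC(\sqrt[\infty]{\Spf(A,M)};\Z_p).
\]
\end{theorem}

The statement in \cite{BLMP26} also assumes that $(A,M)$ is log quasisyntomic. We shall not need this.

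\subsection{Comparison with the original proof}
Like \cite{BLMP26}, we compare both sides with ordinary $\TC$ of the saturated \v{C}ech nerve of $M\to M_\perf$. There, descent along this nerve is first proved for the log cotangent complex. It is carried to log Hochschild homology by the log HKR filtration of \cite{HKR}, and to log $\THH$ by the Postnikov tower of $\THH(\Z)$; the reduction is then repeated for the Tate construction. The root stack is handled by the flat descent theorem of \cite[Section 3]{BMS19}, whose proof runs through a similar chain.

Here, we work with monoids throughout. Put $N=M_\perf$ and $Q=N^\gp/M^\gp$. The relative log $\THH$ of the nerve over $(\bS[M],M)$ is the suspension spectrum of a space of tuples $(x;e_0,\dots,e_n)$, with $x\in N$ and $e_i\in\Bcyc(Q)$. It is contracted by
\[
(x;e_0,\dots,e_n)\longmapsto
\begin{cases}
(x;e_1,\dots,e_n)&\text{if $e_0$ is in the identity component,}\\
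*&\text{otherwise.}
\end{cases}
\]
This formula respects the circle action, so that a single Postnikov argument (Lemma \ref{lem:criterion}) turns it into descent for log $\TC$. The same lemma gives descent along the atlas of the root stack. Finally, the log structure on the nerve can be forgotten because perfect simplicial $\F_p$-algebras are discrete. The ordinary cotangent complex appears only through the definition of a quasisyntomic ring.

\subsection{Related work}
Saturated descent was developed in \cite{BLMP23}, building on Nizio{\l} \cite{Niz08}, and the comparison maps that we use are those of \cite{BLMP26}. Our homotopy is a lift to cyclic bar constructions of the contraction for monoid rings in \cite[Lemma 3.28]{Niz08}, which goes back to Kato. The use of Postnikov towers to move totalizations past homotopy orbits is taken from \cite[Section 3]{BMS19}. For other connectivity and filtration arguments for descent of $\THH$ and $\TC$, see Dundas--Rognes \cite{DR18} and Keenan \cite{Kee20}. Zhang \cite{Zha26} has extended the cotangent complex version of Theorem \ref{thm:main} to spectral log stacks.

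\subsection{Outline}
Section \ref{sec:recollections} collects the definitions. Section \ref{sec:descent} computes log $\TC$ from the saturated \v{C}ech nerve. Section \ref{sec:root} does the same for $\TC$ of the root stack and deduces Theorem \ref{thm:main}.

\section{Recollections on log \texorpdfstring{$\TC$}{TC}}\label{sec:recollections}

Monoids are commutative and written additively, tensor products are derived, and $\bS[X]=\Sigma^\infty_+X$. By an \emph{equivariant} spectrum, ring, or module we mean one in $\mathrm{Fun}(BS^1,\mathrm{Sp})$. Connectivity, truncations, and limits in this category are computed on underlying spectra. A \emph{$p$-adic equivalence} is a map that is an equivalence modulo $p$. Such maps are stable under colimits, tensor products, and exact functors.

\subsection{The cyclic and replete bar constructions}
Let $P$ be an integral monoid. The cyclic bar construction $\Bcyc(P)$ is the cyclic monoid with $j$-simplices $P^{j+1}$. Summing the coordinates defines a map $\epsilon\colon\Bcyc(P)\to P$ to the constant cyclic monoid. The \emph{replete bar construction} is
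\[
\Brep(P)=P\times_{P^\gp}\Bcyc(P^\gp).
\]
This is also a homotopy pullback, as $P^\gp$ is discrete. The change of coordinates $(g_0,\dots,g_j)\mapsto(\sum_i g_i,g_1,\dots,g_j)$ is a natural isomorphism of simplicial monoids
\begin{equation}\label{eq:rep}
\Brep(P)\cong P\times BP^\gp,\qquad \Brep(P)_j\cong P\times(P^\gp)^j.
\end{equation}
Both bar constructions preserve finite products, and $\epsilon$ identifies the set of components of each with $P$. The inclusion $\Bcyc(P)\subset\Brep(P)$ is an equality when $P$ is a group.

\subsection{Log topological Hochschild homology}
The induced map
\[
\THH(\bS[P])=\bS[\Bcyc(P)]\to\bS[\Brep(P)]
\]
is a map of cyclotomic $\mathbb{E}_\infty$-rings, naturally in $P$ \cite[Construction 3.9]{BLPO23}. For an animated $\Z[P]$-algebra $A$, Rognes' log $\THH$ is the pushout
\[
\THH(A,P)=\THH(A)\otimes_{\bS[\Bcyc(P)]}\bS[\Brep(P)].
\]
It is a connective cyclotomic $\mathbb{E}_\infty$-ring. We shall never need a formula for its Frobenius.

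Let $P\to P'$ be a map of integral monoids, and let $A'=A\otimes_{\Z[P]}\Z[P']\simeq A\otimes_{\bS[P]}\bS[P']$. Since $\THH$ preserves pushouts of $\mathbb{E}_\infty$-rings, we have
\begin{equation}\label{eq:basechange}
\begin{aligned}
\THH(A',P')&\simeq\THH(A)\otimes_{\bS[\Bcyc(P)]}\bS[\Brep(P')]\\
&\simeq\THH(A,P)\otimes_{\bS[\Brep(P)]}\bS[\Brep(P')],
\end{aligned}
\end{equation}
equivariantly and naturally in $P'$.

\subsection{Log topological cyclic homology}
For a connective cyclotomic spectrum $Y$, we use the formula of Nikolaus--Scholze \cite[Sections II.1 and II.4]{NS18}:
\begin{equation}\label{eq:tc}
\TC(Y;\Z_p)=\mathrm{eq}\bigl(\varphi_p^{hS^1},\mathrm{can}\colon Y^{hS^1}\rightrightarrows(Y^{tC_p})^{hS^1}\bigr)^\wedge_p.
\end{equation}
This functor is lax symmetric monoidal and inverts $p$-adic equivalences. Its value on $\THH(A,P)$ is $\TC((A,P);\Z_p)$. Note that $\TC(A;\Z_p)$ depends only on the derived $p$-completion $\widehat A$ of $A$.

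\section{Saturated descent via an explicit homotopy}\label{sec:descent}

In this section, $M$ is any saturated monoid without $p$-torsion, and $A$ is any animated $\Z[M]$-algebra. Our cosimplicial objects $Y^\bullet$ come with an augmentation, placed in degree $-1$. Thus $Y^\bullet$ is a limit diagram when $Y^{-1}\to\Tot Y^\bullet:=\lim_{[n]\in\Delta}Y^n$ is an equivalence.

\subsection{The saturated \v{C}ech nerve}
Set
\[
G=M^\gp,\qquad N=M_\perf,\qquad Q=N^\gp/G,
\]
and write $[x]\in Q$ for the class of $x\in N^\gp$. As $M$ is saturated, it contains the torsion of $G$. Hence $G$ has no $p$-torsion and embeds in $N^\gp=G[1/p]$. Saturation also gives $N\cap G=M$. For $n\ge-1$, define
\[
N^{[n]}=\{(x;q_0,\dots,q_n)\in N\times Q^{n+1}\mid[x]=q_0+\dots+q_n\}.
\]
These form an augmented cosimplicial monoid with $N^{[-1]}=M$: the coface $d^i$ inserts a zero in position $i$, and the codegeneracy $s^i$ adds $q_i$ and $q_{i+1}$. For $n\ge0$, forgetting $q_0$ is an isomorphism of monoids under $M$,
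\begin{equation}\label{eq:terms}
N^{[n]}\cong N\times Q^n.
\end{equation}
In these coordinates, $N^{[\bullet]}$ is the saturated \v{C}ech nerve considered in \cite{BLMP26}. The group completion $H^{[n]}$ of $N^{[n]}$ is given by the same formula with $N^\gp$ in place of $N$, so forgetting $x$ yields an exact sequence
\begin{equation}\label{eq:exact}
0\to G\to H^{[n]}\to Q^{n+1}\to0.
\end{equation}
We put $A^\bullet=A\otimes_{\Z[M]}\Z[N^{[\bullet]}]$.

\begin{proposition}\label{prop:descent}
Both of the natural maps of $\mathbb{E}_\infty$-rings
\[
\TC((A,M);\Z_p)\longrightarrow\Tot\TC((A^\bullet,N^{[\bullet]});\Z_p)\longleftarrow\Tot\TC(A^\bullet;\Z_p)
\]
are equivalences.
\end{proposition}

The proof takes three lemmas: two for the first map, and one for the second.

\subsection{A criterion for descent}
Call an augmented cosimplicial object $Y^\bullet$ \emph{contractible} if there are maps $h\colon Y^n\to Y^{n-1}$ for $n\ge0$ such that
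\begin{equation}\label{eq:contraction}
hd^0\simeq\id\qquad\text{and}\qquad hd^i\simeq d^{i-1}h\quad(i\ge1).
\end{equation}
We ask for no coherence, and no compatibility with codegeneracies. Every functor preserves contractibility. Moreover, a contractible diagram of spectra is a limit diagram. Indeed, $h$ is a chain contraction of the complex
\[
0\to\pi_tY^{-1}\to\pi_tY^0\to\pi_tY^1\to\cdots
\]
for each $t$, so the $E_2$-page of the Bousfield--Kan spectral sequence for $\Tot Y^\bullet$ consists of $\pi_*Y^{-1}$ in filtration zero.

\begin{lemma}\label{lem:criterion}
Let $R\to k$ be a map of connective equivariant $\mathbb{E}_\infty$-rings that is an isomorphism on $\pi_0$. Let $R^\bullet$ be an augmented cosimplicial connective equivariant $R$-module such that $k\otimes_RR^\bullet$ is contractible in equivariant $k$-modules. Let $X$ be a connective equivariant $R$-module, and put $Y^\bullet=X\otimes_RR^\bullet$.

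Then $Y^\bullet$ and $(Y^\bullet)_{hC_p}$ are limit diagrams. If $Y^\bullet$ underlies a diagram of cyclotomic spectra, then $\TC(Y^\bullet;\Z_p)$ is a limit diagram as well.
\end{lemma}

\begin{proof}
Let $F$ be either the underlying spectrum functor or $(-)_{hC_p}$. Call an equivariant $R$-module $Z$ \emph{good} if $F(Z\otimes_RR^\bullet)$ is a limit diagram. Good modules are closed under shifts and extensions. Every equivariant $k$-module $Z$ is good, because
\[
F(Z\otimes_RR^\bullet)\simeq F\bigl(Z\otimes_k(k\otimes_RR^\bullet)\bigr)
\]
is contractible. The ring $R$ acts on $\pi_tX$ through $R\to k\to\pi_0k\cong\pi_0R$. Hence each $\pi_tX$ is good, and by induction so is each $\tau_{\le m}X$. The fiber of
\[
F(X\otimes_RR^n)\to F((\tau_{\le m}X)\otimes_RR^n)
\]
is $(m+1)$-connective for all $n$. Therefore $F(Y^\bullet)$ is the limit over $m$ of the limit diagrams $F((\tau_{\le m}X)\otimes_RR^\bullet)$, and so it is a limit diagram.

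Homotopy fixed points and $p$-completion preserve limits. The last assertion thus follows from the cofiber sequence $Y_{hC_p}\to Y^{hC_p}\to Y^{tC_p}$ and \eqref{eq:tc}.
\end{proof}

\subsection{The contracting homotopy}
We shall apply the criterion to the map $\epsilon\colon\bS[\Brep(M)]\to\bS[M]$.

\begin{lemma}\label{lem:homotopy}
The diagram $\bS[M]\otimes_{\bS[\Brep(M)]}\bS[\Brep(N^{[\bullet]})]$ is contractible in equivariant $\bS[M]$-modules.
\end{lemma}

\begin{proof}
Consider the augmented cosimplicial cyclic monoid
\[
K^n=\{(x;e_0,\dots,e_n)\in N\times\Bcyc(Q)^{n+1}\mid[x]=\epsilon(e_0)+\dots+\epsilon(e_n)\},
\]
with cofaces and codegeneracies defined as for $N^{[\bullet]}$. The composites
\[
\Brep(N^{[n]})\xrightarrow{\epsilon}N^{[n]}\to N
\quad\text{and}\quad
\Brep(N^{[n]})\subset\Bcyc(H^{[n]})\to\Bcyc(Q)^{n+1}
\]
define a map $\Brep(N^{[\bullet]})\to K^\bullet$, which in degree $-1$ is $\epsilon\colon\Brep(M)\to M$. We obtain an equivariant $\bS[M]$-linear map
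\begin{equation}\label{eq:relative}
\bS[M]\otimes_{\bS[\Brep(M)]}\bS[\Brep(N^{[\bullet]})]\to\bS[K^\bullet].
\end{equation}
By \eqref{eq:rep}, in cosimplicial degree $n$ and simplicial degree $j$ it is the map
\[
\bS\otimes_{\bS[G^j]}\bS[N^{[n]}\times(H^{[n]})^j]\to\bS[N^{[n]}\times(Q^{n+1})^j].
\]
This is an equivalence, since by \eqref{eq:exact} the group $G^j$ acts freely on $(H^{[n]})^j$ with quotient $(Q^{n+1})^j$. Relative tensor products commute with geometric realization, so \eqref{eq:relative} is an equivalence.

Now add disjoint basepoints and define $h\colon K^n_+\to K^{n-1}_+$ by
\[
h(x;e_0,\dots,e_n)=
\begin{cases}
(x;e_1,\dots,e_n)&\text{if }\epsilon(e_0)=0,\\
*&\text{if }\epsilon(e_0)\ne0.
\end{cases}
\]
For $n=0$, this lands in $M_+$ because $N\cap G=M$. It is a map of pointed cyclic sets, since the face, degeneracy, and cyclic operators of $\Bcyc(Q)$ all preserve $\epsilon$. It commutes with the action of $M$, which only translates $x$. Finally, $d^i$ inserts a zero in position $i$, so the identities \eqref{eq:contraction} hold strictly. Thus $\Sigma^\infty h$ contracts $\bS[K^\bullet]$.
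\end{proof}

\subsection{Forgetting the log structure}
We recall that the Frobenius of a simplicial commutative $\F_p$-algebra $\Lambda$ is zero on $\pi_i\Lambda$ for $i>0$ \cite[Proposition 11.6]{BS17}. The reason, which is in essence Gabber's argument recorded there, is that the $p$th power of a pointed map $S^i\to(|\Lambda|,0)$ factors through the diagonal $S^i\to(S^i)^{\wedge p}$, and this diagonal is null.

\begin{lemma}\label{lem:perfect}
For $n\ge0$, the map $\bS[\Bcyc(N^{[n]})]\to\bS[\Brep(N^{[n]})]$ is a $p$-adic equivalence.
\end{lemma}

\begin{proof}
The two bar constructions preserve products and agree on groups, so by \eqref{eq:terms} we may replace $N^{[n]}$ with $N$. As the spectra are connective, it suffices to show that $\F_p[\Bcyc(N)]\to\F_p[\Brep(N)]$ is an equivalence. Multiplication by $p$ is bijective on $N^{j+1}$ and on $N\times(N^\gp)^j$, so the Frobenius of each of these simplicial $\F_p$-algebras is an isomorphism. Their higher homotopy groups therefore vanish. On $\pi_0$, the map is the identity of $\F_p[N]$.
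\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
By Lemma \ref{lem:homotopy}, we may apply Lemma \ref{lem:criterion} with
\[
R=\bS[\Brep(M)],\quad k=\bS[M],\quad R^\bullet=\bS[\Brep(N^{[\bullet]})],\quad X=\THH(A,M).
\]
By \eqref{eq:basechange}, the diagram $X\otimes_RR^\bullet$ underlies the cyclotomic diagram $\THH(A^\bullet,N^{[\bullet]})$. Hence the first map is an equivalence.

For $n\ge0$, the map $\THH(A^n)\to\THH(A^n,N^{[n]})$ is by definition a base-change of the map in Lemma \ref{lem:perfect}. It is thus a $p$-adic equivalence, so the second map is a totalization of equivalences.
\end{proof}

\begin{remark}
The argument for the first map used only that $M\subset N$ are integral monoids with $N\cap M^\gp=M$. It proves descent for $\THH(-,-)$ and $\TC((-,-);\Z_p)$ along the diagram $N^{[\bullet]}$ of any such inclusion, Kummer or not.
\end{remark}

\section{Topological cyclic homology of the infinite root stack}\label{sec:root}

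From now on, $(A,M)$ satisfies the hypotheses of Theorem \ref{thm:main}. We keep the notation of Section \ref{sec:descent}, and write $\Spf$ for the $p$-adic formal spectrum. A ring $B$ is \emph{quasisyntomic} if it is $p$-complete, has bounded $p^\infty$-torsion, and $\mathbb{L}_{B/\Z_p}\otimes_BB/pB$ has Tor-amplitude in homological degrees $[0,1]$. Hypothesis (b) says that $\widehat{A^0}$ is such a ring.

\subsection{The infinite root stack}
The $p$-typical infinite root stack of a fine saturated log scheme $X$ is the limit over $e$ of the root stacks $\sqrt[p^e]{X}$. For a $p$-complete ring $B$, a point $\Spf(B)\to\cX:=\sqrt[\infty]{\Spf(A,M)}$ is a compatible system of $B/p^m$-points of this limit for $X=\Spec(A,M)$. We use two standard facts.
\begin{enumerate}
\item If $X$ has a chart by a sharp fine saturated monoid $P$, then
\[
\sqrt[d]{X}\simeq\bigl[\bigl(X\times_{\Spec\Z[P]}\Spec\Z[\tfrac1dP]\bigr)\big/\Spec\Z[\tfrac1dP^\gp/P^\gp]\bigr],
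\]
compatibly in $d$, where the group acts through the evident grading. See \cite[Proposition 4.13]{BV12} and \cite[Section 3]{TV18}.
\item For an abelian group $\Gamma$, the fpqc torsors over $\Spec(B)$ under $\Spec\Z[\Gamma]$ are the spectra of \emph{strongly $\Gamma$-graded} $B$-algebras \cite[Expos\'e VIII, Section 4]{SGA3}. These are the graded algebras $C=\bigoplus_{\gamma\in\Gamma}C_\gamma$ with $C_0=B$, with each $C_\gamma$ invertible, and with all multiplications $C_\gamma\otimes_BC_{\gamma'}\to C_{\gamma+\gamma'}$ isomorphisms.
\end{enumerate}
Put $U=\Spf(\pi_0A^0)$ and $\mu=\Spec\Z[Q]$. A strongly $Q$-graded algebra is the same as a compatible system of strongly graded algebras for the subgroups $\frac1{p^e}G/G$. Passing to the limit in (1) therefore gives
\begin{equation}\label{eq:quotient}
\cX\simeq[U/\mu]
\end{equation}
when $M$ is sharp. The same holds in general. Indeed, $P=M/M^\times$ has free group completion, so $M\cong M^\times\times P$ and $P$ is again a chart. The factor $M^\times$ cancels in the quotient, as $\Spec\Z[(M^\times)_\perf]\to\Spec\Z[M^\times]$ is a torsor under the corresponding factor of $\mu$.

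As in \cite{BLMP26}, we regard $\cX$ as a presheaf on the opposite of the category of quasisyntomic rings. For any presheaf of spaces $\mathcal{Y}$ on this category, one defines
\begin{equation}\label{eq:stack}
\TC(\mathcal{Y};\Z_p)=\lim_{\Spf(B)\to\mathcal{Y}}\TC(B;\Z_p).
\end{equation}
This has the usual value on representable presheaves and takes colimits of presheaves to limits. (One may form these in a larger universe; the next result shows that the value on $\cX$ is small.)

\begin{proposition}\label{prop:stack}
Restriction along $U\to\cX$ induces an equivalence of $\mathbb{E}_\infty$-rings
\[
\TC(\cX;\Z_p)\xrightarrow{\ \simeq\ }\Tot\TC(A^\bullet;\Z_p).
\]
\end{proposition}

For this, we only need descent along $\mu$-torsors, which is another instance of Lemma \ref{lem:criterion}.

\begin{lemma}\label{lem:torsor}
Let $B$ be quasisyntomic, let $C$ be a strongly $Q$-graded $B$-algebra, and let $C^\bullet=C^{\otimes_B(\bullet+1)}$ be its \v{C}ech nerve. Then each $\widehat{C^n}$ is quasisyntomic, and $\TC(B;\Z_p)\to\Tot\TC(\widehat{C^\bullet};\Z_p)$ is an equivalence.
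\end{lemma}

\begin{proof}
Each $C^n$ is a direct sum of invertible $B$-modules. So it is faithfully flat over $B$ and has bounded $p^\infty$-torsion, and $\widehat{C^n}$ is its classical completion, again with bounded $p^\infty$-torsion. The torsor is trivial over $C$, so $C\otimes_BC^n\cong C[Q^{n+1}]$. Since $Q^{n+1}\cong(\Z[1/p]/\Z)^s$ for some $s$, this ring is a filtered union of the relative complete intersections
\[
C[t_1,\dots,t_s]/(t_1^{p^e}-1,\dots,t_s^{p^e}-1).
\]
By faithful flatness, $\mathbb{L}_{C^n/B}$ has Tor-amplitude in $[0,1]$. The transitivity sequence for $\Z_p\to B\to C^n$ now shows that $\widehat{C^n}$ is quasisyntomic.

For the second claim we may omit the completions. Take $R=X=\THH(B)$, $k=B$, and $R^\bullet=\THH(C^\bullet)$ in Lemma \ref{lem:criterion}. Then
\[
k\otimes_RR^\bullet\simeq D^{\otimes_B(\bullet+1)},\qquad\text{where }D=B\otimes_{\THH(B)}\THH(C).
\]
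Let $r\colon D\to C\to C_0=B$ be the augmentation followed by the projection to degree zero, with $S^1$ acting trivially on $C$ and $B$. It is an equivariant $B$-linear retraction of the unit $B\to D$. Hence $h=r\otimes\id$ satisfies \eqref{eq:contraction}, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stack}]
Let $U_\bullet$ be the \v{C}ech nerve of $U\to\cX$. By \eqref{eq:quotient}, $U_n$ is the quotient of $U\times\mu^{n+1}$ by the free $\mu$-action
\[
g\cdot(u;g_0,\dots,g_n)=(gu;g_0g^{-1},\dots,g_ng^{-1}),
\]
and the faces and degeneracies omit and repeat the $g_i$. The monomial $(x;q_0,\dots,q_n)$ of $(\pi_0A^0)[Q^{n+1}]$ has weight $[x]-\sum_iq_i$ for this action. The weight zero part is $\pi_0A^n$, so $U_\bullet=\Spf(\pi_0A^\bullet)$ as simplicial objects. By \eqref{eq:terms}, $\widehat{A^n}$ is the $p$-completion of $\widehat{A^0}[Q^n]$. It is quasisyntomic by (b) and Lemma \ref{lem:torsor}, applied to the trivial torsor over $\widehat{A^0}$. Thus $U_\bullet=\Spf(\widehat{A^\bullet})$ is levelwise representable, and
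\[
\TC(U_\bullet;\Z_p)\simeq\TC(A^\bullet;\Z_p).
\]

Now let $\Spf(B)\to\cX$ be a point with $B$ quasisyntomic. It determines compatible $\mu$-torsors over the rings $B/p^m$. Invertible $B$-modules are the same as compatible systems of invertible $B/p^m$-modules, so these torsors come from a strongly $Q$-graded $B$-algebra $C$, and
\[
U_\bullet\times_\cX\Spf(B)\simeq\Spf(\widehat{C^\bullet}).
\]
The presheaf $\cX$ is the colimit of its points $\Spf(B)\to\cX$. Colimits of presheaves are stable under pullback, so $U_\bullet$ is the colimit of the $U_\bullet\times_\cX\Spf(B)$. Consequently, the map $\TC(\cX;\Z_p)\to\Tot\TC(U_\bullet;\Z_p)$ is the limit of the maps
\[
\TC(B;\Z_p)\to\Tot\TC(\widehat{C^\bullet};\Z_p),
\]
each of which is an equivalence by Lemma \ref{lem:torsor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:descent} and \ref{prop:stack} identify both sides with $\Tot\TC(A^\bullet;\Z_p)$, through maps of $\mathbb{E}_\infty$-rings that are natural in $(A,M)$.
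\end{proof}

\begin{thebibliography}{BLP{\O}23b}

\bibitem[BMS19]{BMS19} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BLMP23]{BLMP23} F.~Binda, T.~Lundemo, A.~Merici, and D.~Park, \emph{Logarithmic prismatic cohomology, motivic sheaves, and comparison theorems}, arXiv:2312.13129.

\bibitem[BLMP26]{BLMP26} F.~Binda, T.~Lundemo, A.~Merici, and D.~Park, \emph{Logarithmic TC via the infinite root stack and the Beilinson fiber square}, Trans. Amer. Math. Soc. \textbf{379} (2026), no.~8; arXiv:2408.15627.

\bibitem[BLP{\O}23a]{HKR} F.~Binda, T.~Lundemo, D.~Park, and P.~A.~{\O}stv{\ae}r, \emph{A Hochschild--Kostant--Rosenberg theorem and residue sequences for logarithmic Hochschild homology}, Adv. Math. \textbf{435} (2023).

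\bibitem[BLP{\O}23b]{BLPO23} F.~Binda, T.~Lundemo, D.~Park, and P.~A.~{\O}stv{\ae}r, \emph{Logarithmic prismatic cohomology via logarithmic THH}, Int. Math. Res. Not. (2023); arXiv:2306.01368.

\bibitem[BV12]{BV12} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012), 1327--1363.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. \textbf{152}, Springer, 1970.

\bibitem[DR18]{DR18} B.~I.~Dundas and J.~Rognes, \emph{Cubical and cosimplicial descent}, J. Lond. Math. Soc. \textbf{98} (2018); arXiv:1704.05226.

\bibitem[Kee20]{Kee20} L.~Keenan, \emph{The May filtration on THH and faithfully flat descent}, arXiv:2004.12600.

\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Niz08]{Niz08} W.~Nizio{\l}, \emph{$K$-theory of log-schemes I}, Doc. Math. \textbf{13} (2008), 505--551.

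\bibitem[Rog09]{Rog09} J.~Rognes, \emph{Topological logarithmic structures}, Geom. Topol. Monogr. \textbf{16} (2009), 401--544.

\bibitem[TV18]{TV18} M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1187--1243.

\bibitem[Zha26]{Zha26} R.~Zhang, \emph{Derived logarithmic deformation theory and moduli stacks of derived logarithmic structures}, arXiv:2601.15256.

\end{thebibliography}

\end{document}
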